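\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\e}{\varepsilon}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\dimF}{\dim_{\rm F}}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Dimensions of graphs of additive processes]{Elementary proofs for the Hausdorff and Fourier dimension of graphs of continuous additive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A centered continuous additive process has the form $X_t=B_{V(t)}$, with $B$ a Brownian motion and $V$ a deterministic clock. We give short proofs of the main theorems of Dysthe and Lai on the dimensions of its graph. Their Fourier dimension theorem is deduced, without stochastic calculus, from the fact that the superlevel sets of a monotone function are intervals. When $V^{-1}$ is $\gamma$-H\"older, this proof also raises their lower bound from $2\gamma/(2+\gamma)$ to $\min\{1,2\gamma\}$. In particular, the Fourier dimension is $1$ for bi-Lipschitz $V$, which answers one of their questions.

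\medskip
Both of their Hausdorff dimension theorems, for local H\"older indices and for self-similar clocks, are derived from one covering estimate and one energy estimate. The same two estimates prove their conjecture on clocks that obey the multifractal formalism.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t\in J}$ be a real-valued process with $X_0=0$, mean zero, independent increments and continuous paths, where $J=[0,S]$ or $[0,\infty)$. It is called a {\it centered continuous additive process}, and it can be written as
$$
X_t=B_{V(t)},
$$
where $B$ is a Brownian motion and $V(t)=\E[X_t^2]$ is continuous and nondecreasing (see \cite[Section 1.4]{Ito}). This representation is our starting point. We also consider $X^H_t=B^H_{V(t)}$, where $B^H$ is a fractional Brownian motion of index $H\in(0,1)$, so that $X=X^{1/2}$. The object of study is the graph
$$
\G(X,E)=\{(t,X_t):t\in E\},\qquad E\subset J.
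$$

For $V(t)=t$, the Hausdorff dimension of the graph is $2-H$, by work of Taylor \cite{Taylor} and Orey \cite{Orey}. Its Fourier dimension was found much later. Writing $\widehat\lambda(\xi)=\int e^{-2\pi i\xi\cdot x}d\lambda(x)$, the {\it Fourier dimension} of a Borel set $A\subset\R^2$ is the supremum of those $\beta\in[0,2]$ for which $A$ carries a probability measure $\lambda$ with $|\widehat\lambda(\xi)|\lesssim|\xi|^{-\beta/2}$. It never exceeds $1$ for a graph, by a theorem of Fraser, Orponen and Sahlsten \cite{FOS}. Fraser and Sahlsten \cite{FS} used It\^o calculus to show that the Brownian graph attains this value. Lai and Lee \cite{LL} found a second proof, based on repeated integration by parts, which covers $H\ge1/2$. Lee and Tindel \cite{LT} then treated $H<1/2$.

General clocks $V$ were studied by Dysthe and Lai \cite{DL}. The purpose of this paper is to simplify the proofs of their main theorems. No result of \cite{DL} is used.

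\subsection{Main results.} The statements in this introduction carry the same numbers as their counterparts in \cite{DL}.

\begin{definition}\label{def_index}
Let $V$ be continuous and strictly increasing. Its {\it upper local uniform H\"older index} $\alpha^*(t)$ is the supremum of the $\alpha\ge0$ such that
$$
|V(u)-V(v)|\le|u-v|^\alpha\quad\text{for all $u\ne v$ in some neighborhood of $t$}.
$$
The {\it lower index} $\alpha_*(t)\in[0,\infty]$ is the infimum of the $\alpha\ge 0$ for which the reverse inequality holds in some neighborhood of $t$. Put $\alpha^*=\inf_{t\in J}\alpha^*(t)$ and $\alpha_*=\inf_{t\in J}\alpha_*(t)$.
\end{definition}

In \cite{DL} the ratio of the smaller side to the larger is required to tend to zero. This gives the same indices, since it can be arranged by an arbitrarily small change of $\alpha$.

\begin{theorem}\label{thm_haus}
If $V$ is strictly increasing and $0<H<1$, then almost surely
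$$
\max\{2-H\alpha_*,1\}\le\dimH\G(X^H,J)\le2-H\alpha^*.
$$
\end{theorem}

\begin{theorem}\label{thm_fourier}
Let $V$ be strictly increasing. If $T=V^{-1}$ has positive upper local uniform H\"older index at some point, then $\dimF\G(X,J)>0$ almost surely.

More precisely, let $I\subset J$ be a compact interval such that $T$ is H\"older of exponent $\gamma>0$ on $V(I)$, and put $\beta=\min\{1,2\gamma\}$. Let $\lambda_\G$ be the image of Lebesgue measure on $I$ under $t\mapsto(t,X_t)$. Then almost surely
\begin{equation}\label{eq_decay}
|\widehat{\lambda_\G}(\xi)|=O\big(|\xi|^{-\beta/2}\sqrt{\log|\xi|}\,\big)\quad\text{as }|\xi|\to\infty,
\end{equation}
and hence $\dimF\G(X,I)\ge\min\{1,2\gamma\}$.
\end{theorem}

The corresponding bound in \cite[Theorem 5.1]{DL} is the smaller number $2\gamma/(2+\gamma)$. It is proved there by dividing the frequencies into two regions, whose boundary is optimized at the end. One region is handled by Kahane's theorem on Brownian images. The other needs a random time, It\^o's formula, and the Burkholder--Davis--Gundy inequality with control of its constants.

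Our proof uses none of these. Following Kahane \cite{Kahane}, we write the $2q$-th moment of $\widehat{\lambda_\G}(\xi)$ as a sum of integrals over ordered times $t_1<\dots<t_{2q}$. Once the odd-numbered times are fixed, each integral is a product of $q$ one-dimensional oscillatory integrals, and {\it their amplitudes are monotone whatever $V$ is}. One elementary bound for such an integral then covers all directions of $\xi$.

The closest earlier argument is that of Lai and Lee \cite{LL}, who also start from Kahane's expansion and extract oscillation from every second variable. They do so through an integration by parts formula with $3^q$ terms, which needs a differentiable integrand. Factorization and monotonicity replace that formula here, and they allow singular $V$. For $V(t)=t$, estimate \eqref{eq_decay} is the main estimate of \cite{FS}.

\begin{corollary}\label{cor}
If $V$ is locally bi-Lipschitz outside a finite subset of $J$, then almost surely $\dimH\G(X,J)=3/2$ and $\dimF\G(X,J)=1$.
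\end{corollary}

Dysthe and Lai obtained $\dimF\G(X,J)\ge2/3$ and asked for the exact value \cite[Section 10, Qu 2]{DL}.\footnote{A comment in the arXiv source file of \cite{LL} anticipates the value $1$, without proof, when $V'$ is bounded away from zero.}

\subsection{Multifractal results.} For a probability measure $\mu$ on $[0,1]$, the {\it $L^q$ spectrum} is
$$
\tau_\mu(q)=\liminf_{r\to0}\frac{\log P_q(r)}{\log r},\qquad P_q(r)=\sup\sum_j\mu(B_j)^q,
$$
where $\{B_j\}$ ranges over disjoint families of closed balls of radius $r$ centered in $\supp\mu$. Contractions $S_i(x)=r_ix+c_i$, $r_i>0$, satisfy the {\it convex open set condition} if the intervals $S_i((0,1))$ are disjoint subsets of $(0,1)$.

\begin{theorem}\label{thm_multi}
Let $\mu$ be a non-atomic self-similar measure on $[0,1]$ whose contractions satisfy the convex open set condition, and let $V(t)=\mu[0,t]$. Then, for $0<H<1$, almost surely
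$$
\dimH\G(X^H,[0,1])=1-\tau_\mu(H).
$$
\end{theorem}

In \cite{DL} the lower bound is proved by two successive infinite decompositions of an energy integral, one along the diagonal and one around the points where cylinders touch. We replace both by a change of variable (Lemma \ref{lem_lower}), which reduces the problem to the inequality $\nu(I)\lesssim\mu(I)^H|I|^D$ for a suitable measure $\nu$. Self-similarity is then needed only to sum a geometric series. Theorem \ref{thm_haus} is the case in which $\nu$ is Lebesgue measure, and there the argument is the classical one. The gauge $\mu(I)^H|I|^D$ comes from multifractal analysis \cite{Olsen}. So does the measure $\nu$ \cite{CM}, which is the one used in \cite{DL}.

\begin{theorem}\label{thm_stair}
If $V$ is the middle-third Cantor function, then almost surely $\dimH\G(X,[0,1])=1+\frac{\log2}{2\log3}$ and $\dimF\G(X,[0,1])=0$.
\end{theorem}

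\noindent{\bf Organization of the paper.} Section 2 lists the facts that we quote. Theorem \ref{thm_haus} is proved in Section 3. Section 4 contains the whole proof of Theorem \ref{thm_fourier} and can be read on its own. Sections 5, 6 and 7 prove Corollary \ref{cor}, Theorem \ref{thm_multi} and Theorem \ref{thm_stair}. Section 8 proves \cite[Conjecture 10.1]{DL} and ends with some questions.

\medskip

\noindent{\bf Notation.} We write $A\lesssim B$ if $A\le CB$ for a constant $C$ independent of the running variables, and $A\asymp B$ if also $B\lesssim A$. The length of an interval $I$ is $|I|$. Throughout, $\mu$ is the measure with $\mu[u,t]=V(t)-V(u)$.

\section{Preliminaries}

We quote four standard facts.

\begin{enumerate}
\item[(F1)] If a compact set carries a probability measure $\lambda$ with finite $s$-energy $\iint|x-y|^{-s}d\lambda(x)d\lambda(y)$, then its Hausdorff dimension is at least $s$ \cite[Chapter 8]{Mattila}.
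\item[(F2)] (Frostman) A compact set $E\subset\R$ with $\dimH E>\theta>0$ carries a probability measure $\nu$ with $\nu(I)\lesssim|I|^\theta$ for all intervals $I$ \cite[Chapter 8]{Mattila}.
\item[(F3)] The supremum of a continuous centered Gaussian process on $[0,1]$ is integrable \cite[Section 2.1]{AT}. Hence, by scaling and stationarity of the increments of $B^H$, the oscillation $\Osc(I)=\max_IX^H-\min_IX^H$ satisfies $\E[\Osc(I)]=c_H\,\mu(I)^H$ with $c_H<\infty$.
\item[(F4)] (Wiener) A finite measure on $\R$ whose Fourier transform tends to zero at infinity has no atoms \cite[Chapter VI]{Katz}.
\end{enumerate}

For the upper bound in Corollary \ref{cor} and Example \ref{ex}, and nowhere else, we use \cite[Theorem 1.2]{FOS}: the graph of any function $[0,1]\to\R$ has Fourier dimension at most $1$. Other intervals reduce to $[0,1]$ by rescaling, after multiplying the measure by a smooth cutoff if the interval is unbounded.

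\section{Hausdorff dimension and local H\"older indices}

Both bounds are expressed through the quantity $\mu(I)^H|I|^D$. In the two lemmas, $V$ need not be strictly increasing.

\subsection{Upper bound.}

\begin{lemma}\label{lem_upper}
Let $D>0$ and let $E$ be a subset of a compact interval $I_0\subset J$. Let $\mathcal C_n$ be finite covers of $E$ by non-overlapping compact subintervals of $I_0$, with maximal length tending to zero. If
$$
\sup_n\sum_{I\in\mathcal C_n}\mu(I)^H|I|^D<\infty,
$$
then $\dimH\G(X^H,E)\le1+D$ almost surely.
\end{lemma}

\begin{proof}
The graph over $I$ is covered by at most $1+\Osc(I)/|I|$ squares of side $|I|$. Therefore
$$
\mathcal H^{1+D}(\G(X^H,E))\lesssim\liminf_{n\to\infty}\sum_{I\in\mathcal C_n}\big(|I|^{1+D}+\Osc(I)|I|^D\big).
$$
The right side has finite expectation by (F3) and Fatou's lemma.
\end{proof}

\subsection{Lower bound.}

\begin{lemma}\label{lem_lower}
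Let $D>0$, and let $\nu$ be a probability measure on a compact interval $I_0\subset J$ such that
\begin{equation}\label{eq_gauge}
\nu(I)\lesssim\mu(I)^H|I|^D\quad\text{for all compact intervals }I\subset I_0.
\end{equation}
Then $\dimH\G(X^H,I_0)\ge1+D$ almost surely.
\end{lemma}

\begin{proof}
Fix $0<\e<\min\{1,D\}$ and put $s=1+D-\e>1$. Let $Q(x)=\min\{t:\nu[0,t]\ge x\}$ for $0<x<1$. This function is bounded and nondecreasing, and it maps Lebesgue measure to $\nu$.

For $0<x<x+h<1$, the interval $I=[Q(x),Q(x+h)]$ has $\nu(I)\ge h$. So $|I|$ and $\mu(I)$ are positive by \eqref{eq_gauge}. The increment $Z$ of $X^H$ over $I$ is Gaussian with density at most $\mu(I)^{-H}$, whence
$$
\E\big[(|I|^2+Z^2)^{-s/2}\big]\le\frac1{\mu(I)^H}\int_\R\frac{dz}{(|I|^2+z^2)^{s/2}}
\lesssim\frac{|I|^\e}{\mu(I)^H|I|^D}\lesssim\frac{|I|^\e}{h}.
$$
Thus the expected $s$-energy of the image of $\nu$ under $t\mapsto(t,X^H_t)$ is at most a constant times
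\begin{equation}\label{eq_energy}
\int_0^1\frac1h\int_0^{1-h}\big(Q(x+h)-Q(x)\big)^\e\,dx\,dh.
\end{equation}
Now $\int_0^{1-h}(Q(x+h)-Q(x))\,dx=\int_{1-h}^1Q-\int_0^hQ\le|I_0|h$. By H\"older's inequality, the inner integral in \eqref{eq_energy} is at most $(|I_0|h)^\e$, so \eqref{eq_energy} is finite. Apply (F1) and let $\e\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_haus}]
We have $\alpha^*\le1$, since a function that is H\"older of exponent greater than $1$ on an interval is constant there. Let $\alpha=(1-1/k)\alpha^*$ with $k\ge2$. Then $J$ is a countable union of compact intervals $I_0$ whose subintervals satisfy $\mu(I)\le|I|^\alpha$, that is, $\mu(I)^H|I|^{1-H\alpha}\le|I|$. Lemma \ref{lem_upper}, applied to the partitions of $I_0$ into $n$ equal parts, gives $\dimH\G(X^H,I_0)\le2-H\alpha$. Take the union and let $k\to\infty$.

The lower bound $1$ follows by projecting onto the time axis. Suppose that $\alpha_*<\alpha<1/H$. There is a compact interval $I_0$ whose subintervals satisfy $\mu(I)\ge|I|^\alpha$, that is, $|I|\le\mu(I)^H|I|^{1-H\alpha}$. Lemma \ref{lem_lower}, applied to normalized Lebesgue measure on $I_0$, gives the lower bound $2-H\alpha$. Let $\alpha\downarrow\alpha_*$ along a sequence.
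\end{proof}

\section{Fourier dimension}

Let $I$, $\gamma$ and $\beta$ be as in Theorem \ref{thm_fourier}, so that for some constant $L$
\begin{equation}\label{eq_holder}
t-s\le L\,(V(t)-V(s))^\gamma\quad\text{for all $s<t$ in $I$}.
\end{equation}
With $(a,b)=-2\pi\xi$ we have
$$
\widehat{\lambda_\G}(\xi)=\int_Ie^{i(at+bX_t)}\,dt.
$$
The theorem will follow from this moment bound.

\begin{proposition}\label{prop_moment}
There is a constant $A$ such that for all $|\xi|\ge1$ and all integers $q\ge1$,
$$
\E\big[|\widehat{\lambda_\G}(\xi)|^{2q}\big]\le q!\,\big(A|\xi|^{-\beta}\big)^q.
$$
\end{proposition}

\subsection{Monotone amplitudes.} We first estimate a single integral. The bound in terms of $a$ is the familiar one given by the second mean value theorem.

\begin{lemma}\label{lem_mono}
Let $w$ be a monotone function on $[s,s']\subset I$ with $0\le w(t)\le e^{-b^2(V(t)-V(s))/2}$. Then, with $C$ depending only on $L$ and $\gamma$,
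$$
\Big|\int_s^{s'}e^{\pm iat}w(t)\,dt\Big|\le C\min\{|a|^{-1},|b|^{-2\gamma}\}.
$$
\end{lemma}

\begin{proof}
The integral equals $\int_0^1\int_{\{w>y\}}e^{\pm iat}\,dt\,dy$. Since $w$ is monotone, $\{w>y\}$ is an interval, so the inner integral has modulus at most $2/|a|$. Every $t$ in this interval satisfies $V(t)-V(s)\le2b^{-2}\log(1/y)$. By \eqref{eq_holder}, the inner integral is therefore also bounded by $L(2\log(1/y))^\gamma|b|^{-2\gamma}$. Both bounds are integrable over $0<y<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_moment}]
Write $|\widehat{\lambda_\G}(\xi)|^{2q}$ as an integral over $I^{2q}$, take expectations, and split the domain according to the order of the variables. After relabeling, we obtain $(2q)!$ terms of the form
\begin{equation}\label{eq_simplex}
\int_{t_1<\dots<t_{2q}}e^{ia\sum_j\e_jt_j}\;\E\Big[e^{ib\sum_j\e_jX_{t_j}}\Big]\,dt_1\cdots dt_{2q},
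\end{equation}
where $\e_j=\pm1$ and $\sum_j\e_j=0$. Put $k_j=\e_1+\dots+\e_j$ and $t_{2q+1}=\max I$. Since $k_{2q}=0$,
$$
\sum_{j=1}^{2q}\e_jX_{t_j}=-\sum_{j=1}^{2q}k_j(X_{t_{j+1}}-X_{t_j}).
$$
The increments are independent Gaussians, so the expectation in \eqref{eq_simplex} equals $w_2(t_2)w_4(t_4)\cdots w_{2q}(t_{2q})$, where
$$
w_j(t)=\exp\Big(-\frac{b^2}2\Big[k_{j-1}^2\big(V(t)-V(t_{j-1})\big)+k_j^2\big(V(t_{j+1})-V(t)\big)\Big]\Big).
$$

Fix $t_1,t_3,\dots,t_{2q-1}$. Up to a factor of modulus one, the integral over the remaining variables is
$$
\prod_{j=2,4,\dots,2q}\ \int_{t_{j-1}}^{t_{j+1}}e^{ia\e_jt}w_j(t)\,dt.
$$
Each $w_j$ is monotone, because its logarithm is an affine function of $V(t)$. Also $k_{j-1}^2\ge1$, because $k_{j-1}$ is a sum of an odd number of signs. So Lemma \ref{lem_mono} applies to each factor. As $\max\{|a|,|b|\}\ge|\xi|\ge1$, the product has modulus at most $(C|\xi|^{-\beta})^q$.

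The fixed variables range over a simplex of volume $|I|^q/q!$. Hence
$$
\E\big[|\widehat{\lambda_\G}(\xi)|^{2q}\big]\le\frac{(2q)!}{q!}\big(C|I|\,|\xi|^{-\beta}\big)^q\le q!\,\big(4C|I|\,|\xi|^{-\beta}\big)^q.\qedhere
$$
\end{proof}

\subsection{From moments to decay.} The last step is the usual Borel--Cantelli argument on a net, a variant of the one in \cite{Kahane}.

\begin{proof}[Proof of Theorem \ref{thm_fourier}]
Put $Y(\xi)=|\xi|^\beta|\widehat{\lambda_\G}(\xi)|^2/(2A)$. For $|\xi|\ge1$, Proposition \ref{prop_moment} gives $\E[e^{Y(\xi)}]\le\sum_{q\ge0}2^{-q}=2$, so ${\mathbb P}(Y(\xi)>6\log n)\le2n^{-6}$. For $n\ge2$, the set
$$
\Lambda_n=\{\eta\in n^{-1}\Z^2:\ n-1\le|\eta|\le n+2\}
$$
has $O(n^4)$ points. By the Borel--Cantelli lemma, almost surely $Y\le6\log n$ on $\Lambda_n$ for all large $n$.

Any $\xi$ with $n\le|\xi|<n+1$ is within $1/n$ of $\Lambda_n$. Moreover, $\widehat{\lambda_\G}$ is Lipschitz, with a random constant, because $\lambda_\G$ has compact support. Thus $|\widehat{\lambda_\G}(\xi)|=O(n^{-\beta/2}\sqrt{\log n}+n^{-1})$, which is \eqref{eq_decay}.

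Finally, if $T$ has positive upper index at a point, then it is H\"older of some positive exponent near that point. So \eqref{eq_holder} holds on some interval $I$, and $\dimF\G(X,J)\ge\dimF\G(X,I)>0$.
\end{proof}

\section{Proof of Corollary \ref{cor} and an example}

\begin{proof}[Proof of Corollary \ref{cor}]
Apart from finitely many points, $J$ is a countable union of compact intervals on each of which $\mu(I)\asymp|I|$. In particular, $V$ is strictly increasing. Over each of these intervals the graph has Hausdorff dimension $3/2$, by Lemmas \ref{lem_upper} and \ref{lem_lower} with $H=D=1/2$. Theorem \ref{thm_fourier} with $\gamma=1$ gives $\dimF\G(X,J)\ge1$, and \cite{FOS} gives equality.
\end{proof}

\begin{example}\label{ex}
Let $\mu$ be the Bernoulli convolution generated by $\rho x$ and $\rho x+1-\rho$ with equal weights, where $1/2\le\rho<1$. The $2^n$ intervals of generation $n$ cover $[0,1]$, and each has length $\rho^n$ and mass at least $2^{-n}$. An interval $I\subset[0,1]$ contains one of them as soon as $\rho^n\le|I|/2$. Hence \eqref{eq_holder} holds with $\gamma=\log(1/\rho)/\log2$, and the graph of $X$ almost surely has Fourier dimension $1$ whenever $\rho\le2^{-1/2}$. This includes the singular case $\rho=(\sqrt5-1)/2$, for which \cite[Example 6.3]{DL} gives the lower bound $0.5154\ldots$
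\end{example}

\section{$L^q$ spectrum and proof of Theorem \ref{thm_multi}}

\subsection{$L^q$ spectrum.} Fix $c>0$, and let $\mathcal C$ be a cover of $\supp\mu$ by non-overlapping compact intervals with lengths in $[cr,r]$. Then
\begin{equation}\label{eq_pack}
P_H(r)\asymp\sum_{I\in\mathcal C}\mu(I)^H.
\end{equation}
Indeed, $x\mapsto x^H$ is subadditive and each $I\in\mathcal C$ meets at most two disjoint balls of radius $r$, which gives $\lesssim$. Conversely, each $I$ of positive mass lies in a ball of radius $r$ centered in $I\cap\supp\mu$, and these balls can be sorted into boundedly many disjoint families.

\subsection{Self-similar measures.} Let $\mu=\sum_{i=1}^Np_i\,\mu\circ S_i^{-1}$ be as in Theorem \ref{thm_multi}. After discarding maps of weight zero, all $p_i>0$ and $N\ge2$. For a word $\sigma=\sigma_1\cdots\sigma_n$, the {\it cylinder} $I_\sigma=S_{\sigma_1}\circ\dots\circ S_{\sigma_n}([0,1])$ has length $r_{\sigma_1}\cdots r_{\sigma_n}$. Its {\it parent} is obtained by deleting the last letter.

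Two cylinders are nested or non-overlapping, so a point lies in at most two cylinders of each generation. It follows that, for any positive weights, the self-similar measure has no atoms and gives $I_\sigma$ the product of the weights along $\sigma$.

\begin{proof}[Proof of Theorem \ref{thm_multi}]
Since $\sum_ip_i^H>1$, there is $D>0$ with $\sum_ip_i^Hr_i^D=1$. Let $\nu$ be the self-similar measure with weights $p_i^Hr_i^D$. It has the same support $K$ as $\mu$, and
\begin{equation}\label{eq_cyl}
\nu(I_\sigma)=\mu(I_\sigma)^H|I_\sigma|^D\quad\text{for every word }\sigma.
\end{equation}

For $0<r<1$, let $\mathcal C_r$ consist of the maximal cylinders of length at most $r$. They cover $K$, do not overlap, and have lengths in $[r_{\min}r,r]$. By \eqref{eq_cyl},
$$
\sum_{I\in\mathcal C_r}\mu(I)^H|I|^D=1.
$$
So \eqref{eq_pack} gives $\tau_\mu(H)=-D$, and Lemma \ref{lem_upper} gives $\dimH\G(X^H,K)\le1+D$. The rest of the graph consists of at most countably many horizontal segments. This proves the upper bound.

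For the lower bound we verify \eqref{eq_gauge}. Let $I\subsetneq[0,1]$ be a compact interval, and let $\mathcal M$ be the family of maximal cylinders contained in $I$. They cover $K\cap I$, except possibly for the endpoints of $I$. The parent of a member of $\mathcal M$ has length at most $|I|/r_{\min}$, and by maximality its interior contains an endpoint of $I$. For each endpoint these parents are nested, so their lengths decrease geometrically. Each parent has $N$ children, and therefore
$$
\nu(I)\le\sum_{I_\sigma\in\mathcal M}\mu(I_\sigma)^H|I_\sigma|^D
\le2N\mu(I)^H\sum_{k\ge0}\Big(\frac{r_{\max}^k|I|}{r_{\min}}\Big)^D\lesssim\mu(I)^H|I|^D.
$$
Lemma \ref{lem_lower} now gives $\dimH\G(X^H,[0,1])\ge1+D$.
\end{proof}

\section{The Brownian staircase}

As in \cite{DL}, we project onto the time axis. Projecting first onto the other axis removes the need for the modified Fourier dimension and the countable stability theorem used there.

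\begin{proof}[Proof of Theorem \ref{thm_stair}]
The equation for $D$ in the previous proof reads $2\cdot2^{-1/2}3^{-D}=1$, which gives the Hausdorff dimension.

Suppose that a probability measure $\lambda$ on the graph has $\widehat\lambda(\xi)\to0$ as $|\xi|\to\infty$. Its marginals $\lambda_1,\lambda_2$ have the same property. By (F4), $\lambda_2$ has no atoms, so $\lambda$ gives no mass to the horizontal segments over the gaps of the Cantor set $K$. Thus $\lambda_1(K)=1$.

A classical argument shows that this is impossible. The image of $\lambda_1$ under $t\mapsto3^nt\bmod1$ has Fourier coefficients $\widehat{\lambda_1}(3^nk)$, which tend to zero for each $k\ne0$. So these images converge weakly to Lebesgue measure on $\R/\Z$. But they are all carried by the closed null set $K\bmod1$. Hence no such $\lambda$ exists, and the Fourier dimension is zero.
\end{proof}

\section{Remarks and open questions}

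(1). The lemmas of Section 3 apply beyond the self-similar case. Let $\mu$ be any non-atomic probability measure on $[0,1]$, let $V(t)=\mu[0,t]$, and put
$$
K_\alpha=\Big\{x:\lim_{r\to0}\frac{\log\mu[x-r,x+r]}{\log r}=\alpha\Big\}.
$$

\begin{proposition}\label{prop_conj}
For each $\alpha\ge0$ and $0<H<1$, almost surely
$$
1+\dimH K_\alpha-H\alpha\le\dimH\G(X^H,[0,1])\le1-\tau_\mu(H).
$$
\end{proposition}

If $\alpha=\tau_\mu'(H)$ exists and the multifractal formalism holds at $\alpha$, then $\dimH K_\alpha=H\alpha-\tau_\mu(H)$ and the two bounds agree. This proves \cite[Conjecture 10.1]{DL}. The upper bound already appears in \cite[Lemma 7.1]{DL}.

\begin{proof}
By \eqref{eq_pack} we have $\tau_\mu(H)\le0$, and Lemma \ref{lem_upper} applies to the partitions of $[0,1]$ into $n$ equal parts for every $D>-\tau_\mu(H)$. This gives the upper bound.

For the lower bound we may assume $\dimH K_\alpha>H\alpha$. Choose $\theta<\dimH K_\alpha$ and $\alpha'>\alpha$ with $D=\theta-H\alpha'>0$. The compact sets
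$$
E_n=\{x\in[0,1]:\ \mu[x-r,x+r]\ge r^{\alpha'}/n\ \text{ for all }0<r\le1\}
$$
cover $K_\alpha$. By (F2), one of them carries a probability measure $\nu$ with $\nu(I)\lesssim|I|^\theta$.

Given a compact interval $I\subset[0,1]$ with $\nu(I)>0$, let $\rho$ be the largest distance from a point of $E_n\cap I$ to the boundary of $I$. Then $E_n\cap I$ lies in two intervals of length $\rho$, while $\mu(I)\ge\rho^{\alpha'}/n$. Hence
$$
\nu(I)\lesssim\rho^\theta=\rho^{H\alpha'}\rho^D\lesssim\mu(I)^H|I|^D.
$$
Apply Lemma \ref{lem_lower}, and let $\theta\uparrow\dimH K_\alpha$ and $\alpha'\downarrow\alpha$ along sequences.
\end{proof}

(2). The dimension bound in Theorem \ref{thm_fourier} is exact when $\gamma\ge1/2$. We have not determined whether $2\gamma$ is the best general bound when $\gamma<1/2$. Nor do we address \cite[Section 10, Qu 1]{DL}, which concerns strictly increasing clocks with no H\"older assumption.

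\medskip

(3). Independence of increments is what makes the integrals \eqref{eq_simplex} factor, so Section 4 does not apply when $H\ne1/2$. In view of \cite{LL,LT}, it is natural to ask whether \eqref{eq_holder} implies $\dimF\G(X^H,I)\ge\min\{1,\gamma/H\}$ almost surely.

\end{document}
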